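\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathcal}
\newcommand{\node}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Periodic Nonlinearities and Neural Network Identifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does the function realized by a feed-forward neural network determine the network, up to the modifications generated by the affine symmetries of its nonlinearity? Vla\v{c}i\'{c} and B\"olcskei proved that it does for a class of $\tanh$-type nonlinearities, which are periodic meromorphic functions of order at most two with simple poles on a lattice. We prove that it does for \emph{every} periodic meromorphic nonlinearity of finite order, for all architectures and without genericity conditions. The poles may have any multiplicities and positions, or be absent. Counterexamples show that neither periodicity nor the growth condition can be omitted. For the larger class of polynomials in $t$ with such periodic coefficients, we obtain an exact criterion: identifiability holds if and only if no complex linear combination of single-layer maps has the form $te^{\lambda t}$. Both results rest on an extension of Borel's theorem from the exponential function to all periodic functions of finite order.
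\end{abstract}

\section{Introduction}

\subsection{Background and previous work}

A linear relation among affinely transformed copies of a nonlinearity, such as $\tanh(t)+\tanh(-t)=0$, can be substituted into a neural network without changing the function it realizes. The identifiability problem asks whether such substitutions are the only source of nonuniqueness. Single-layer networks were treated in \cite{Sus,ASM}. Fefferman \cite{Fef} treated generic deep $\tanh$ networks by studying the singularities of their analytic continuations, and \cite{VB0} removed genericity for specially constructed nonlinearities.

Our starting point is the work of Vla\v{c}i\'{c} and B\"olcskei \cite{VB}. They reduced identifiability to the \emph{null-net condition}, and proved this condition for meromorphic nonlinearities that have infinitely many poles, all simple, and obey two alignment conditions. They verified the alignment conditions for the class $\Sigma_{a,b}$ of functions
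\[
C+\sum_{k\in\Z}c_k\big[\operatorname{sgn}(k)+\tanh\big(\pi b^{-1}(t-ka)\big)\big],\qquad |c_k|=O(e^{\pi a'|k|/b}),\quad a'<a,
\]
and thereby obtained identifiability for this class \cite[Thm.~5]{VB}.

Later work concerns linear independence of neurons for generic analytic nonlinearities and for some standard ones at small depth \cite{LZ}, the rank of the $\tanh$ realization map \cite{GT}, ReLU networks \cite{ZB}, and generic polynomial nonlinearities \cite{KMMM}. Identifiability for broad classes of nonlinearities is posed as an open problem in \cite[Conj.~5.1]{SMBK}. In function theory, the closest precedents are Borel's theorem on sums of exponentials \cite{Bor}, its application to identities between nested exponentials by Henson and Rubel \cite{HR}, and the independence theorems of Huang and Ng \cite{HN} for compositions whose inner functions satisfy growth or factorization hypotheses.

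\subsection{Networks and the null-net condition}

We recall the framework of \cite{VB}. A \emph{nonlinearity} is a continuous non-affine function $\sigma:\R\to\R$. A general feed-forward neural network (GFNN) is a finite directed acyclic graph with nonzero real weights $\omega_{uv}$ on its edges $(v,u)$, real biases $\theta_u$, and a set of non-input nodes designated as outputs. The nodes without parents are the inputs, and they realize the coordinate functions. Every other node realizes
\[
\node{u}=\sigma\Big(\sum_v\omega_{uv}\node{v}+\theta_u\Big),
\]
where $\omega_{uv}=0$ for missing edges. Each coordinate of the map of the network is a real affine combination of the maps of the output nodes. A GFNN is \emph{layered} (an LFNN) if edges only join consecutive levels, the level of a node being the length of a longest path ending in it.

\begin{definition}[Regularity]
Call two non-input nodes \emph{parallel} if their vectors of incoming weights are proportional. For a class $U$ of parallel nodes, write $\omega_{uv}=\beta_u\kappa_v$, $u\in U$. A GFNN is \emph{irreducible} if, for every such class, the family $1$, $\sigma(\beta_u\cdot+\theta_u)$, $u\in U$, is linearly independent. It is \emph{regular} if, in addition, every non-input node leads to an output node and every output node has a nonzero coefficient in some output coordinate.
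\end{definition}

This agrees with the definition in \cite{VB}, since an \emph{affine symmetry} is a minimal linear relation among $1$ and functions $\sigma(\beta\cdot+\gamma)$. Two regular networks are \emph{$\sigma$-isomorphic} if they are connected by finitely many substitutions of affine symmetries, as formalized in \cite[Sec.~IV]{VB}. A class of regular networks is \emph{identifiable} if any two of its members that realize the same map are $\sigma$-isomorphic.

\begin{definition}[Null-net condition]
The nonlinearity $\sigma$ satisfies the general (layered) \emph{null-net condition} on a given input set if every regular GFNN (LFNN) with these inputs and scalar output identically zero has no non-input nodes.
\end{definition}

We use $\sigma$-isomorphism only through the \emph{null-net theorems} \cite[Thms.~1, 2]{VB}: the regular GFNNs (LFNNs) with a given input set and output dimension are identifiable if and only if the general (layered) null-net condition holds on that input set.

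\section{Identifiability for periodic nonlinearities}

\subsection{Main results}

A meromorphic function has finite order if it is a quotient of entire functions that are $O(\exp|z|^C)$ for some $C$. Periods are arbitrary nonzero complex numbers.

\begin{theorem}\label{thm:per}
Let $\sigma$ be a nonlinearity that extends to a periodic meromorphic function of finite order on $\C$. Then, for every input set and output dimension, the regular GFNNs and the regular LFNNs are identifiable.
\end{theorem}

The members of $\Sigma_{a,b}$ have period $ib$ and, by the estimate in \cite[Lem.~9]{VB}, order at most two. Thus Theorem \ref{thm:per} contains \cite[Thm.~5]{VB}. It also covers all nonlinearities that are rational in $e^t$ or $e^{it}$, all elliptic nonlinearities, entire ones such as the Jacobi theta functions, and series $\sum_{k\ge1}c_k\tanh(t-a_k)$ with summable $c_k$ and arbitrary real $a_k$ satisfying $|a_k|\ge k^{\varepsilon}$. We deduce it from an exact criterion for a larger class.

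\begin{definition}
For $\tau\in\C\setminus\{0\}$, let $\m P_\tau$ be the complex span of the functions $t^mF(t)$, where $m\ge0$ is an integer and $F$ is meromorphic of finite order with a period in $\R\tau$. Put $\m P=\bigcup_\tau\m P_\tau$. For a nonlinearity $\sigma$, let $\m S_\sigma$ be the complex span of $1$ and the functions $\sigma(\beta\cdot+\gamma)$ with $\beta,\gamma\in\R$.
\end{definition}

\begin{theorem}\label{thm:iff}
Let $\sigma\in\m P$ be a nonlinearity, and fix an input set and an output dimension. The following are equivalent.
\begin{enumerate}
\item[(i)] The regular GFNNs are identifiable.
\item[(ii)] The general null-net condition holds.
\item[(iii)] In every irreducible GFNN, the constant $1$ and the maps of all nodes are linearly independent.
\item[(iv)] $\m S_\sigma$ contains no function $te^{\lambda t}$ with $\lambda\in\C$.
\end{enumerate}
\end{theorem}

Condition (iv) involves single-layer networks only. It fails for $t/(1+e^{-t})$, where $\sigma(t)-\sigma(-t)=t$, and for $te^t$ and $t\cos t$.

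\subsection{Necessity of the hypotheses}

One might hope that Theorem \ref{thm:per} holds without a growth condition, or that Theorem \ref{thm:iff} holds for all transcendental functions of finite order. Both statements are false.

\begin{prop}\label{prop:sharp}
Both null-net conditions fail for the periodic entire function $\sin t+\cos(\sin t)$. They also fail for $\sinh t+e^{-t^2}$, which has order two and satisfies (iv).
\end{prop}

The first example grows doubly exponentially. We leave open what happens for growth between finite order and this rate. We also leave open whether the layered null-net condition can hold for a nonlinearity in $\m P$ that violates (iv).

\subsection{A Borel-type theorem for periodic functions}

An \emph{exponential polynomial} is a finite sum $\sum p_\lambda(w)e^{\lambda w}$ with distinct $\lambda$ and polynomial coefficients $p_\lambda$. Our main analytic result is the following.

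\begin{theorem}\label{thm:borel}
Let $g_1,\dots,g_n$, $n\ge1$, be nonconstant and holomorphic outside a closed countable subset of the Riemann sphere, with $g_i'/g_j'$ nonconstant for $i\ne j$. Let $G_1,\dots,G_n\in\m P$ be nonconstant, and suppose that none of them is an exponential polynomial with a nonconstant coefficient. Then $\sum_jG_j\circ g_j$ is not a rational function.
\end{theorem}

For entire $g_j$ and finite exponential sums $G_j$, this follows from Borel's theorem, which therefore suffices for $\sigma=\exp$ and $\sigma=\sin$.

The proof takes place near an isolated singularity of the $g_j$ and has two parts. Suppose first that the poles of $G_i\circ g_i$ and $G_j\circ g_j$ cancel. They then form a finite set that is partly invariant under translations in the coordinate $g_i$ and under translations in the coordinate $g_j$. Composing these translations gives more maps than a set of polynomial size can accommodate. This argument is inspired by the theory of rich transformations of Elekes \cite{Ele} (see also \cite{Mur,BZ}) and by Solymosi's use of near neighbors \cite{Sol}. If there are no poles, we expand the $G_j$ in exponentials, isolate boundedly many dominant terms by Fourier analysis, and use a Wronskian to show that these terms cannot cancel.

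\subsection{Organization of the remainder of the paper}

Section \ref{sec:net} derives the results on networks from Theorem \ref{thm:borel}. Section \ref{sec:good} constructs discs on which the $g_j$ are nearly affine. Sections \ref{sec:pole} and \ref{sec:ent} carry out the two parts of the proof of Theorem \ref{thm:borel}. Four auxiliary lemmas are proved in the Appendix.

\section{From linear independence to identifiability}\label{sec:net}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
The equivalence of (i) and (ii) is the null-net theorem, and (iii) clearly implies (ii).

\emph{(iv) implies (iii).} We have $\m S_\sigma\subset\m P$. If $G\in\m S_\sigma$ is an exponential polynomial, its real translates span a finite-dimensional space, which is therefore closed under differentiation. If $G$ had a nonconstant coefficient, this space would contain some $te^{\lambda t}$. Hence every nonconstant element of $\m S_\sigma$ is admissible in Theorem \ref{thm:borel}.

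We argue by induction on the depth, the case of depth zero being clear. Consider a linear relation among $1$ and the node maps. Grouping the non-input nodes into parallel classes $U_j$, we write it as
\begin{equation}\label{eq:rel}
\sum_jG_j\circ h_j=\text{an affine function of the inputs},
\end{equation}
where $h_j=\sum_v\kappa^j_v\node v$ and $G_j=\sum_{u\in U_j}\lambda_u\sigma(\beta_u\cdot+\theta_u)$. Omit the classes in which all $\lambda_u$ vanish, and suppose that some class remains. The remaining $G_j$ are nonconstant by irreducibility. The vectors $\kappa^j$ are nonzero, pairwise non-proportional, and supported below the top level. By induction, the families $\{1,h_j\}$ and $\{1,h_i,h_j\}$, $i\ne j$, are linearly independent.

Finitely many input points witness all these independences. Choose a real polynomial curve $\gamma$ through them and put $g_j=h_j\circ\gamma$. Each $\node v\circ\gamma$ continues holomorphically to the complement of a closed countable set. Indeed, if a nonconstant $g$ is holomorphic off such a set $E$, the poles of $\sigma\circ g$ accumulate only on $E$. The complement is connected, so \eqref{eq:rel} shows that $\sum_jG_j\circ g_j$ is a polynomial. This contradicts Theorem \ref{thm:borel}. Thus all $\lambda_u$ vanish, and the relation is trivial.

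\emph{(ii) implies (iv).} Let $\sigma\in\m P_\tau$ and $te^{\lambda t}\in\m S_\sigma$. Then also $te^{\bar\lambda t}\in\m S_\sigma$. Members of $\m P_\tau$ grow at most polynomially on almost every line parallel to $\tau$, so $\Re(\lambda\tau)=\Re(\bar\lambda\tau)=0$. Hence $\lambda$ is real or imaginary. Translating and dilating, we find that $\m S_\sigma$ contains $t$, or both $e^t$ and $te^t$, or both $\cos t$ and $t\cos t$.

Finitely many real-valued elements of $\m S_\sigma$ lie in the real span of a linearly independent family $1$, $\sigma(\beta_s\cdot+\gamma_s)$. Given $h=\sum_v\kappa_v\node v+c$ with $\kappa\ne0$, we can therefore apply them to $h$ by adjoining a \emph{block} of parallel nodes with maps $\sigma(\beta_sh+\gamma_s)$. A network built from blocks with pairwise non-proportional vectors $\kappa$ is irreducible. Let $x$ be an input. In the three cases, compute $y$ by a block on $x$, and use one further block on each argument in the corresponding identity:
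\[
\begin{aligned}
y&=x: & \operatorname{id}(y)-y&=0,\\
y&=e^x: & ye^y-e^{y+x}&=0,\\
y&=2\cos x:\quad & y\cos y-\cos(y+x)-\cos(y-x)&=0.
\end{aligned}
\]
Each further block contains a node with a nonzero output coefficient. Deleting unused nodes gives a regular network that violates (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}]
Every element of $\m S_\sigma$ is bounded on almost every line parallel to the period, whereas $te^{\lambda t}$ is unbounded on every line. So (iv) holds, and with it both null-net conditions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Taking odd and even parts and translating, we see that $\m S_\sigma$ contains $\sin t$, $\cos t$, and $\cos(\sin t)$ in the first case, and $e^{t}$ and $e^{-t^2}$ in the second. Let one block on $x$ compute $(y,\tilde y)=(\sin x,\cos(\sin x))$, respectively $(e^x,e^{2x})$. The identities $\cos y-\tilde y=0$ and $e^{-y^2}-e^{-\tilde y}=0$ then give nontrivial regular layered networks with zero output. In the second case (iv) holds, because exponentials of polynomials with distinct nonconstant parts are linearly independent over $\C[t]$.
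\end{proof}

\section{Good discs and relations among exponentials}\label{sec:good}

\subsection{Good discs}

Let $g_1,\dots,g_n$ be holomorphic in $r_0\le|z|<\infty$ and not all bounded. Let $\m K$ be the field generated over $\C$ by the $g_j$ and all their derivatives. Put
\[
M_j=\max_{|z|=r}|g_j(z)|,\qquad R=\max_jM_j,\qquad T=\log R,
\]
and note that $r=O(R)$. Asymptotic notation refers to $r\to\infty$, with constants that may depend on all data that do not vary with $r$. We write $A\lesssim B$ for $A=O(B)$, and $D(z,\rho)$ for the open disc. The next lemma combines standard ideas of Wiman--Valiron theory \cite{Mac,Hay} with the Poisson--Jensen formula. It is proved in the Appendix.

\begin{lemma}\label{lem:good}
There is a sequence $r\to\infty$, depending only on the $g_j$, with the following property. Fix $\varepsilon\in(0,1/4)$ and a finite set $\m Q\subset\m K\setminus\{0\}$. Then there is a set of \emph{good} points in $\varepsilon r/2\le|z|\le r$ such that the following hold uniformly for good $z_0$, for $z$ in the \emph{good disc} $D(z_0,rT^{-10})$, and for every unbounded $g_j$.
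\begin{enumerate}
\item[(a)] For $Q\in\m Q\cup\{g_j'\}$, we have $Q(z)/Q(z_0)=1+o(1)$ and $\big|\log|Q(z)|\big|\le T^{5/4}$.
\item[(b)] We have $|g_j(z_0)|\le M_j$ and $z_0g_j'(z_0)=\nu_j\big(g_j(z_0)+o(M_j)\big)$, where $1\le\nu_j\le T^2$. In particular, $g_j(z)-g_j(z_0)=o(M_j)$.
\item[(c)] Every $a$ with $\varepsilon M_j\le|a|\le M_j/2$, outside at most $T^2$ discs of radius $M_jT^{-3}$, is the value of $g_j$ at a good point.
\end{enumerate}
\end{lemma}

By (a), each unbounded $g_j$ is injective on good discs. By (c), for either choice of sign there is a good point with $\pm\Re g_j\ge M_j/3$.

Suppose that finitely many functions, not all constant, are holomorphic outside a closed countable subset of the sphere. The points to which they do not all extend holomorphically form a nonempty compact countable set, which has an isolated point. A M\"obius transformation moves this point to $\infty$ and puts us in the setting above. We call this \emph{passing to an isolated singularity}.

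\subsection{Relations among exponentials}

We use the classical Wronskian argument. Let $\sum_{a=1}^Nc_a\phi_a=0$ be a minimal linear relation among nonzero functions with $\phi_a'/\phi_a\in\m K$. The matrix $(\phi_a^{(i)}/\phi_a)_{0\le i\le N-2,\,a}$ has entries in $\m K$, has rank $N-1$, and annihilates $(c_a\phi_a)_a$. Therefore
\begin{equation}\label{eq:wr}
\phi_a/\phi_b\in\m K\qquad\text{for all }a,b.
\end{equation}

\begin{lemma}[Borel's theorem with countably many singularities]\label{lem:borel}
If $h_1,\dots,h_N$ are holomorphic outside a closed countable subset of the sphere and have pairwise nonconstant differences, then $e^{h_1},\dots,e^{h_N}$ are linearly independent.
\end{lemma}

\begin{proof}
Take a minimal relation, normalize it so that $h_1=0$, and pass to an isolated singularity of the $h_a$. Let $\m K$ be the field they generate with their derivatives. By \eqref{eq:wr}, $e^{h_a}\in\m K$. Apply Lemma \ref{lem:good} with $\m Q=\{e^{h_a}\}_a$. At a suitable good point, some $a$ satisfies $R/3\le\Re h_a\le T^{5/4}$, which is impossible.
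\end{proof}

Polynomial coefficients do permit relations, as Section \ref{sec:net} shows. They can, however, involve only bounded frequencies.

\begin{lemma}\label{lem:freq}
Let $g_j$ be as in Theorem \ref{thm:borel} and let $N\ge1$. There is a $K_0$ such that, in every linear relation among at most $N$ distinct monomials $g_j^me^{kg_j}$ with $0\le m<N$ and $k\in\R\setminus\{0\}$, the monomials with $|k|\ge K_0$ have coefficient zero.
\end{lemma}

\begin{proof}
For $i\ne j$, the group $\Gamma_{ij}=\{(k,l)\in\R^2:e^{kg_i-lg_j}\in\m K\}$ is countable. Indeed, by Lemma \ref{lem:borel}, rationally independent pairs give algebraically independent elements of $\m K$, and $\m K$ is countably generated.

A monomial with a nonzero coefficient occurs in a minimal relation. Fix the indices $j$ and the exponents $m$ of such a relation, and consider the set of frequency vectors for which the monomials are distinct and minimally dependent. This set is semialgebraic, since the identical vanishing of a Wronskian is a system of polynomial equations in the frequencies. A relation must involve two different $g_j$, so by \eqref{eq:wr} each of its frequencies is a coordinate of an element of some $\Gamma_{ij}$. The set is thus countable and semialgebraic, hence finite.
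\end{proof}

\section{Noncancellation of poles}\label{sec:pole}

\begin{prop}\label{prop:pole}
Let $g_1,\dots,g_n$ be holomorphic and unbounded in $r_0\le|z|<\infty$, with $g_i'/g_j'$ nonconstant for $i\neq j$. Let each of $G_1,\dots,G_n\in\m P$ have a pole. Then there are arbitrarily large $z$ that are poles of exactly one $G_j\circ g_j$.
\end{prop}

\subsection{Pole sets and rich maps}

\begin{lemma}\label{lem:poles}
Let $G\in\m P$ have pole set $P\ne\varnothing$, and put $n(X)=\#(P\cap D(0,X))$. There are a finite set $\Gamma\subset\C\setminus\{0\}$ and a constant $C$ with the following properties.
\begin{enumerate}
\item[(a)] For every $a\in P$ and integer $m\ge1$, we have $a+m\gamma\in P$ for some $\gamma\in\Gamma$.
\item[(b)] A disc of radius $Y\ge1$ inside $D(0,X/2)$ contains at most $C(Y/X)n(X)$ poles. In particular, $n(X)\gtrsim X$ for large $X$.
\item[(c)] Let $L\ge1$ be an integer, and let the $CL$-neighborhood of $\Omega\subset\C$ contain $N$ poles. Then $P\cap\Omega$ is covered by at most $CN/L$ arithmetic progressions with $L$ terms and difference in $\Gamma$.
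\end{enumerate}
\end{lemma}

\begin{proof}
List a period of each summand $w^mF(w)$ of $G$, repeated $m+1$ times, choosing all periods on one ray from $0$. Call the list $\tau_1,\dots,\tau_q$. For all integers $m_i$,
\[
\sum_{I\subset\{1,\dots,q\}}(-1)^{\#I}\,G\Big(w+\sum_{i\in I}m_i\tau_i\Big)=0 .
\]
So, if $a\in P$, then $a+\sum_{i\in I}m_i\tau_i\in P$ for some $I\ne\varnothing$. This gives (a) with $\Gamma=\{\sum_{i\in I}\tau_i:I\ne\varnothing\}$.

For (b), we may assume that $X/Y$ is large. If $\Delta$ is the disc, (a) gives $\#(P\cap\Delta)\le\sum_\gamma\#(P\cap(\Delta+m\gamma))$. Sum this over $\gtrsim X/Y$ values of $m$, chosen so that for each $\gamma$ the discs $\Delta+m\gamma$ are disjoint and lie in $D(0,X)$.

For (c), let $A_i\phi(w)=L^{-1}\sum_{m=1}^L\phi(w+m\tau_i)$, and let $\mathbf 1$ be the indicator function of the $N$ poles. Averaging over the $m_i$ shows that every $a\in P\cap\Omega$ satisfies $(\prod_{i\in I}A_i)\mathbf 1(a)\ge2^{-q}$ for some $I\ne\varnothing$. Fix $I$ and $i\in I$, and write this as $A_i\phi(a)\ge 2^{-q}$, where $\phi\ge0$ has total mass $N$. Split each coset of $\Z\tau_i$ into progressions of $L$ consecutive terms. The one containing $a$ and its successor together have $\phi$-mass at least $2^{-q}L$. So at most $2^{q+1}N/L$ progressions are needed for each $I$.
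\end{proof}

The next two lemmas are proved in the Appendix. The first says that a bi-Lipschitz map sending many points of $S$ into $S$ has few possibilities on some $s$ of them. What matters is that the exponent of $N$ does not depend on $s$.

\begin{lemma}\label{lem:label}
Let $S\subset\C$ have $N\ge2$ points, and let $1\le K\le N$ and $s\ge1$. There is a set of at most $(N+1)^{12}K^{2s}$ \emph{labels} $(p,q)\in S^s\times S^s$, each with distinct $p_1,\dots,p_s$, with the following property. Suppose that $W:\Omega\to\C$ changes distances by a factor in $[1/2,2]$, that $S\subset\Omega\cap W(\Omega)$, and that $W$ maps more than $CsN(\log N)/K$ points of $S$ into $S$. Then some label satisfies $W(p_i)=q_i$ for all $i$. Here $C$ is an absolute constant.
\end{lemma}

\begin{lemma}[Discrete Remez inequality]\label{lem:remez}
For $c>0$ and $m\ge1$ there is a $C$ with the following property. Let $J$ be a polynomial of degree at most $d$ on $\C^m$, where $1\le d\le L/C$, and let $A$ contain a proportion at least $c$ of $\{-L,\dots,L\}^m$. Then $|J(x)|\le C^d\max_A|J|$ for all $x\in\C^m$ with $\|x\|_\infty\le L$.
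\end{lemma}

\subsection{Proof of Proposition \ref{prop:pole}}

Suppose that the assertion is false. Let $P_j$ and $n_j$ be the pole set and counting function of $G_j$. As $G_j$ has finite order, there is a $C_0\ge1$ with $n_j(X)\le X^{C_0}$ for all $j$ and large $X$. Fix
\[
\eta=1/(20C_0)\qquad\text{and an integer}\qquad \ell>(12C_0+14)/\eta .
\]
For $i\ne j$ put
\[
\xi_{ij}=g_i'/g_j',\qquad \partial_i=\frac1{g_i'}\frac d{dz},\qquad H_{ij}=\det\big(\partial_i^{k+l}\xi_{ij}\big)_{0\le k,l<\ell}.
\]
Take a set $\Gamma$ that serves for all $G_j$ in Lemma \ref{lem:poles}, with smallest and largest moduli $\gamma_-$ and $\gamma_+$. Apply Lemma \ref{lem:good} with $\varepsilon=\gamma_-/(16\gamma_+)$, letting $\m Q$ consist of the nonzero elements among the $H_{ij}$ and $\partial_i^m\xi_{ij}$, $0\le m<\ell$. Put $\rho=rR^{-2\eta}$ and $L=\lfloor R^\eta\rfloor$.

\medskip\noindent\emph{Step 1: A disc with many poles.}
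Let $j_0$ maximize $n_j(\varepsilon M_j)$, and call the maximum $N_0$. Then $N_0\gtrsim R$, so $M=M_{j_0}\gtrsim R^{1/C_0}$. Consider $a\in P_{j_0}\cap D(0,\varepsilon M)$ and integers $m$ with $M/8\le m\gamma_+\le M/4$. All points $a+m\gamma$, $\gamma\in\Gamma$, lie in the annulus of Lemma \ref{lem:good}(c). For fixed $a$, only $O(M/T+T^2)=o(M)$ values of $m$ give a point in an exceptional disc. By Lemma \ref{lem:poles}(a), some $m$ and $\gamma$ therefore yield $\gtrsim N_0$ poles $a+m\gamma$ that $g_{j_0}$ attains at good points. Consequently there is a good $z_0$ such that $D(z_0,\rho)$ contains $\gtrsim N_0R^{-4\eta}$ poles of $G_{j_0}\circ g_{j_0}$.

Call $j$ \emph{fast} if $r|g_j'(z_0)|\ge R^{4\eta}$. If $j$ is not fast, then $G_j\circ g_j$ has only $O(N_0R^{-5\eta})$ poles in $D(z_0,2\rho)$. For $M_j\le R^{7\eta}$, this follows from $n_j(2R^{7\eta})\lesssim R^{7/20}$. For $M_j>R^{7\eta}$, Lemma \ref{lem:good}(b) gives $g_j(z_0)=o(M_j)$, and we apply Lemma \ref{lem:poles}(b) with $Y=3R^{2\eta}$ and $X=\varepsilon M_j$.

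\medskip\noindent\emph{Step 2: Two systems of progressions.}
Let $S_\varrho$ be the set of poles in $D(z_0,\varrho)$ of the $G_j\circ g_j$ with fast $j$. We have $\#S_\rho\gtrsim N_0R^{-4\eta}$ and $\#S_{2\rho}\lesssim R^{C_0}$. Hence there are radii $\varrho$ and $\varrho'=\varrho+\rho T^{-2}$ in $[\rho,2\rho]$ with $\#S_{\varrho'}\le2\#S_\varrho$. For fast $j$, the $CL$-neighborhood of $g_j(D(z_0,\varrho))$ lies in $g_j(D(z_0,\varrho'))$. By Lemma \ref{lem:poles}(c), $P_j\cap g_j(D(z_0,\varrho))$ is covered by $O(\#S_\varrho/L)$ progressions with $L$ terms.

By our assumption and Step 1, all but $o(\#S_\varrho)$ points of $S_\varrho$ are poles for two fast indices. Pigeonholing gives fast indices $i\ne j$, differences $\tau,\tau'\in\Gamma$, and a set $S\subset S_\varrho$ with $\#S\gtrsim\#S_\varrho$, whose images under
\[
f=g_i/\tau\qquad\text{and}\qquad g=g_j/\tau'
\]
are each covered by $O(\#S/L)$ progressions with $L$ terms and difference $1$. These define two partitions of $S$, with at most $C'\#S/L$ classes in total. Repeatedly delete the points of any class that has fewer than $L/(2C')$ points left. This removes at most half of $S$. We may thus assume that every nonempty class of either partition has $\gtrsim L$ points.

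\medskip\noindent\emph{Step 3: $H_{ij}$ and $H_{ji}$ do not both vanish identically.}
If $H_{ij}\equiv0$, the functions $\partial_i^m\xi_{ij}$, $m<\ell$, satisfy a linear relation with fixed constant coefficients. Let $m$ be the lowest order occurring in it. If $\partial_i^m\xi_{ij}\not\equiv0$, this function lies in $\m Q$. It is then constant up to a factor $1+o(1)$ on a disc of radius $\gtrsim R^{2\eta}$ in the coordinate $g_i$. By Cauchy's estimates, its $\partial_i$-derivatives at $z_0$ are negligible compared with its value, which contradicts the relation. So $\partial_i^m\xi_{ij}\equiv0$, and $\xi_{ij}=p(g_i)$ for a fixed polynomial $p$.

If also $H_{ji}\equiv0$, we get $p(g_i)q(g_j)=1$ with polynomials $p,q$, which are nonconstant because $\xi_{ij}$ is. As $i$ and $j$ are fast, $D(z_0,\rho)$ contains a point with $|g_i|,|g_j|\ge R^\eta$, a contradiction. By symmetry we may assume $H_{ij}\in\m Q$.

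\medskip\noindent\emph{Step 4: Many rich maps.}
Use the coordinate $w=f(z)-f(z_0)$ and write $g=\chi(w)$. Put $\Lambda=rR^{-\eta}|f'(z_0)|$, so that $R^{3\eta}\lesssim\Lambda\le R$ and $S\subset D(0,3R^{-\eta}\Lambda)$. For $x=(a,b)\in\C^\ell\times\C^\ell$, define
\[
W_x=\phi_{b_\ell}\circ\psi_{a_\ell}\circ\dots\circ\phi_{b_1}\circ\psi_{a_1},\qquad \psi_{a_k}(w)=w+a_k,\quad \phi_{b_k}(w)=\chi^{-1}(\chi(w)+b_k).
\]
If $\|x\|_\infty\le R^{2\eta}$, each factor moves $z$ by $O(\rho)$. So $W_x(w)$ is holomorphic for such $x$ and $|w|\le\Lambda$, with $W_x'=1+o(1)$ and $W_x(w)-w=o(\Lambda)$.

Starting at any $p\in S$ and moving alternately within classes of the two partitions, we find $\gtrsim L^{2\ell}$ vectors $x\in\{-L,\dots,L\}^{2\ell}$ with $W_x(p)\in S$. By averaging, $\gtrsim L^{2\ell}$ vectors in this grid are \emph{rich}, meaning that $W_x$ maps $\gtrsim\#S$ points of $S$ into $S$. Apply Lemma \ref{lem:label} with $s=\lceil T^{1/2}\rceil$ and $K=\lceil T^2\rceil$. Every rich vector receives one of at most $R^{12C_0+13}$ labels.

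\medskip\noindent\emph{Step 5: Few maps share a label.}
Put $\Psi(x)=(W_x^{(l)}(0))_{0\le l<\ell}$ and $\delta=\exp(-\eta T^{3/2}/2)$. If $x$ and $x'$ share a label, then $W_x-W_{x'}$ has $s$ zeros in $D(0,3R^{-\eta}\Lambda)$. Dividing by a Blaschke product gives $|W_x-W_{x'}|\le4R(5R^{-\eta})^s$ on the unit disc, so $\Psi(x)-\Psi(x')=o(\delta)$.

Let $\tilde\Psi$ be the Taylor polynomial of $\Psi$ of degree $s$ at $0$. Since $\Psi=O(R)$ for $\|x\|_\infty\le R^{2\eta}$, we have $\Psi-\tilde\Psi=o(\delta)$ for $\|x\|_\infty\le2L$. In particular, the first two derivatives of $\tilde\Psi$ are $O(R)$ for $\|x\|_\infty\le L+1$. Let $J=\det(\partial\tilde\Psi/\partial b)$, a polynomial of degree at most $\ell s$.

Put $\xi=1/\chi'$ and $\alpha_k=a_1+\dots+a_k$. At $b=0$ we have $\partial_{b_k}W_x(w)=\xi(w+\alpha_k)$, and so
\[
\det(\partial\Psi/\partial b)(a,0)=\det\big(\xi^{(l)}(\alpha_k)\big)_{0\le l<\ell,\ 1\le k\le\ell}.
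\]
Applying $\prod_k\partial_{\alpha_k}^{k-1}$ at $\alpha=0$ gives $H_{ij}(z_0)$, up to a nonzero factor depending only on $\tau,\tau',\ell$. The same is true for $J$, whose Taylor coefficients of bounded order agree with those of this determinant. Hence $|J|\gtrsim\exp(-T^{5/4})$ somewhere on the unit polydisc. By Lemma \ref{lem:remez}, all but $o(L^{2\ell})$ grid points satisfy
\begin{equation}\label{eq:jac}
|J(x)|\ge\exp(-2T^{5/4}).
\end{equation}

Pigeonholing on $a$ and on the label, we find $a$, a point $y\in\C^\ell$, and $\gtrsim L^\ell R^{-12C_0-13}$ integer vectors $b$ satisfying \eqref{eq:jac} and $|\tilde\Psi(a,b)-y|\le\delta$. By the inverse function theorem and the derivative bounds, $\tilde\Psi(a,\cdot)$ maps a ball of radius $o(1)$ about each such $b$ biholomorphically onto a set containing the ball of radius $\exp(-5T^{5/4})>\delta$ about $\tilde\Psi(a,b)$. Each $b$ thus gives its own isolated solution of $\tilde\Psi(a,\cdot)=y$. B\'ezout's theorem allows at most $s^\ell$ of these. Therefore $R^{\eta\ell}\lesssim R^{12C_0+13}s^\ell$, contrary to the choice of $\ell$. \qed

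\section{Entire outer functions and the proof of Theorem \ref{thm:borel}}\label{sec:ent}

\begin{prop}\label{prop:ent}
Let $g_j$ and $G_j$ be as in Theorem \ref{thm:borel}. Suppose that every $g_j$ is holomorphic and unbounded in $r_0\le|z|<\infty$, and that every $G_j$ is entire. Then $\sum_jG_j\circ g_j$ has an essential singularity at $\infty$.
\end{prop}

\subsection{Exponential expansions and a frequency filter}

\begin{lemma}\label{lem:exp}
An entire $G\in\m P_{2\pi i}$ has an expansion $G(w)=\sum_kp_k(w)e^{kw}$. Here $k$ runs over a finite union of lattices $\beta\Z\subset\R$, and the $p_k$ are polynomials of bounded degree with coefficients $O(\exp(-|k|^{1+\alpha}))$ for some $\alpha>0$.
\end{lemma}

\begin{proof}
Write $G=\sum_aH_a$ with $H_a=\sum_mw^mF_{am}$, where $F_{am}$ has finite order and period $\tau_a\in i\R$, and the $\tau_a$ are pairwise incommensurable. Suppose that some $F_{am}$ has a pole $w_0$. The Laurent coefficient of $H_a$ of the highest possible pole order at $w_0+l\tau_a$ is a nonzero polynomial in $l\in\Z$. So all but finitely many of these points are poles of $H_a$. On the line through them, the poles of the other $H_b$ lie in finitely many progressions, each meeting $w_0+\Z\tau_a$ at most once. Then $G$ has a pole, a contradiction.

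Thus all $F_{am}$ are entire. The coefficient of $e^{kw}$ in the Fourier series of $F_{am}$ is $O(\exp(X^C-|k|X))$ for some $C>1$ and all $X>0$. Take $X=|k|^{1/C}$.
\end{proof}

The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:filter}
Let $0<h\le1/2$, and let $v$ be holomorphic on $|u|\le h$. If $A,\Theta>0$ and $\theta\in\R$ satisfy $\big||\theta|-A\big|\ge\Theta$, then
\[
\Big|\int_{-h}^h\frac{\sin Au}{\pi u}\,e^{i\theta u-\Theta u^2}v(u)\,du-\mathbf 1_{\{|\theta|<A\}}\,v(0)\Big|\le e^{-\Theta h^2}\max|v| .
\]
\end{lemma}

\subsection{Proof of Proposition \ref{prop:ent}}

Suppose that the sum is meromorphic at $\infty$. Replacing $(G_j,g_j)$ by $(G_j(c_j\,\cdot),g_j/c_j)$, we may apply Lemma \ref{lem:exp} to each $G_j$, with at most $q$ lattices and with degrees less than $d$. The sum then consists of nonzero \emph{terms} $p_{jk}(g_j)e^{kg_j}$. We will successively discard terms, and $f$ will always denote the sum of those that remain.

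Put $B=nq$, and take $K_0$ from Lemma \ref{lem:freq} with $N=Bqd$. Call a term \emph{low} if $0<|k|<K_0$. We use Lemma \ref{lem:good} with $\varepsilon=1/5$. The set $\m Q$ consists of the $(g_j'/g_i')'$, $i\ne j$, and finitely many further elements, independent of $r$, which are listed in Step 6.

\medskip\noindent\emph{Step 1: Preparation.}
Pass to a subsequence along which every $\log M_j/\log R$ converges. Discard the indices with limit zero and the terms with $k=0$. Then $M_j\ge R^{5\eta}$ for the remaining $j$ and a fixed $\eta>0$. Since the $G_j$ have finite order,
\begin{equation}\label{eq:small}
|f|\le\exp(R^{o(1)})\qquad\text{on good discs.}
\end{equation}

We may assume that the low terms are linearly independent. If all remaining $p_{jk}$ are constant, this is Lemma \ref{lem:borel}, and some term remains because no $G_j$ is a polynomial. Otherwise, by hypothesis, some remaining $G_j$ has infinitely many terms. We then rewrite the sum of the low terms as a combination of a linearly independent subfamily, and infinitely many terms survive. In either case, drop the indices that have no terms left.

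\medskip\noindent\emph{Step 2: Grouping close frequencies.}
For each $j$, split the frequencies into \emph{groups} by cutting at all gaps larger than $1/R$. For large $r$, every group $\kappa$ has at most $q$ elements, and each fixed frequency forms a group by itself. Pick $k_\kappa\in\kappa$ and write
\[
y_\kappa(w)=\sum_{k\in\kappa}p_{jk}(w)e^{kw}=e^{k_\kappa w}u_\kappa(w),\qquad c_\kappa=\max_{l<d\#\kappa}R^l|u_\kappa^{(l)}(0)|>0 .
\]
For a large constant $C$, the groups with $|k_\kappa|>R^C$ contribute $O(1)$ on $|w|\le2R$, and we discard them. There remain $R^{O(1)}$ groups, with $c_\kappa\le R^{O(1)}$ and $1\lesssim|k_\kappa|\le R^{O(1)}$.

The function $u_\kappa(R\,\cdot)$ solves a monic linear differential equation of order $d\#\kappa$ with bounded constant coefficients. Therefore, for $|w|\le2R$,
\begin{equation}\label{eq:size}
|y_\kappa(w)|\lesssim c_\kappa e^{k_\kappa\Re w}\le R^{O(1)}\max_{l<d\#\kappa}|y_\kappa^{(l)}(w)| .
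\end{equation}
Define the convex functions $\Phi_j(x)=\max_\kappa(\log c_\kappa+k_\kappa x)$, the maximum being over the groups of $j$. Put $U_j=\Phi_j(\Re g_j)$ and $U=\max_jU_j$.

\medskip\noindent\emph{Step 3: Choice of a disc.}
Let $\Phi_*$ be the largest of the numbers $\Phi_j(\pm M_j/8)$. Considering one fixed frequency gives $\Phi_*\gtrsim R^{5\eta}$. For the maximizing index and sign, choose a good point $z_1$ with $\pm\Re g_j(z_1)\ge M_j/3$, and let $D_1$ be its good disc. Convexity and $\Phi_j(0)\le O(T)$ give $U\ge2\Phi_*-O(T)$ on $D_1$.

Discard the indices with $|g_j(z_1)|\le M_j/10$, which satisfy $U_j\le\Phi_*$ on $D_1$. By \eqref{eq:small}, \eqref{eq:size}, and Lemma \ref{lem:good}(b), we now have on $D_1$
\[
|f|\le\exp(U-R^\eta),\qquad r|g_j'|\gtrsim R^{5\eta}\quad\text{for the remaining }j.
\]
Put $\rho=rR^{-\eta}$. We claim that there is a disc $D_2=D(z_2,\rho)\subset D_1$ with the following properties.
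\begin{enumerate}
\item[(A)] Within distance $3\rho|g_j'(z_2)|$ of $\Re g_j(z_2)$, the slopes of $\Phi_j$ have constant sign and modulus in an interval $[K_j,2K_j]$, where $K_j\gtrsim1$.
\item[(B)] For each ratio $\xi=g_j'/g_i'$, we have $|\xi-\xi(z_2)|\le\frac12|\Im\xi(z_2)|$ on $D_2$.
\end{enumerate}
The slope of $\Phi_j$ changes sign or passes a power of two in modulus at only $O(T)$ points. So (A) holds unless $g_j(z_2)$ lies in one of $O(T)$ strips of width $O(\rho|g_j'(z_1)|)$. For $i\ne j$, (B) holds unless $|\Im\xi(z_2)|\le3\rho|\xi'(z_1)|$. As $g_j'$ and $\xi'$ are constant on $D_1$ up to a factor $1+o(1)$, the excluded points cover a proportion $O(T^{11}R^{-\eta})$ of $D_1$. This proves the claim.

\medskip\noindent\emph{Step 4: The dominant terms are nearly pure exponentials.}
Some index, say $1$, satisfies $U_1=U$ on a proportion at least $1/n$ of $D(z_2,\rho/4)$. Use the coordinate
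\[
t=\frac{g_1(z)-g_1(z_2)}{\rho|g_1'(z_2)|}.
\]
In it, $D(z_2,\rho/4)$ lies in $|t|\le1/3$, and $D_2$ contains $|t|\le2/3$. Write $dg_j/dt=\lambda_j+i\mu_j$ at $z_2$, with $\lambda_j,\mu_j$ real. Then $\mu_1=0$ and $|\lambda_j+i\mu_j|\gtrsim R^{4\eta}$. By (B), $|dg_j/dt-\lambda_j|\le\frac32|\mu_j|$ on $D_2$.

On vertical lines $U_1$ is constant. By (A) and (B), each $U_j$ is monotone on them, with slope of modulus at least $K_j|\mu_j|/2$. Hence $\{U_1=U\}$ meets each vertical chord of $|t|\le1/3$ in a segment. By Fubini's theorem, one of these segments has length at least $8h$, where $h>0$ is independent of $r$. Translate $t$ so that its midpoint is $0$, and let $U_0$ be the value of $U_1$ on it. Monotonicity gives
\[
U_j\le U_0-hK_j|\mu_j|\qquad\text{on }[-2ih,2ih].
\]

Discard the indices with $K_j|\mu_j|\ge R^\eta$. Also discard the groups with $|k_\kappa|>4K_j$. For these, comparing with $\Phi_j$ at $\Re g_j+\operatorname{sgn}(k_\kappa)\rho|g_j'(z_2)|$ and using (A) gives
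\[
\log c_\kappa+k_\kappa\Re g_j\le U_j-2K_j\rho|g_j'(z_2)| .
\]
A group $\kappa_0$ of index $1$ that attains $U_0$ survives, and
\begin{equation}\label{eq:seg}
|f|\le\exp(U_0-2R^{\eta/2})\qquad\text{on }[-2ih,2ih].
\end{equation}
The remaining indices satisfy $|\lambda_j|\gtrsim R^{4\eta}$. By \eqref{eq:size}, each remaining group has the form
\begin{equation}\label{eq:pure}
y_\kappa(g_j)=e^{\vartheta_\kappa t}v_\kappa(t),\qquad\vartheta_\kappa=k_\kappa\lambda_j\in\R,\qquad|v_\kappa|\le\exp(U_0+O(R^\eta))\ \text{ on }|t|\le2h.
\end{equation}

\medskip\noindent\emph{Step 5: Isolating boundedly many groups.}
An interval of length $R^{3\eta}$ contains $\vartheta_\kappa$ for at most one group per index and lattice, hence for at most $B$ groups. Put $\Theta=R^{2\eta}$. One of the numbers $A=\Theta,3\Theta,\dots,(2B+1)\Theta$ is therefore at distance at least $\Theta$ from every $|\vartheta_\kappa-\vartheta_{\kappa_0}|$. Let $F$ be the sum of the at most $B$ functions $y_\kappa(g_j)$ with $|\vartheta_\kappa-\vartheta_{\kappa_0}|<A$. For $t\in[-ih,ih]$, consider
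\[
\int_{-h}^h\frac{\sin Au}{\pi u}\,e^{-i\vartheta_{\kappa_0}u-\Theta u^2}f(t+iu)\,du .
\]
By \eqref{eq:pure} and Lemma \ref{lem:filter}, this differs from $F(t)$ by at most $\exp(U_0+O(R^\eta)-h^2R^{2\eta})$. Bounding the integral by \eqref{eq:seg} gives $|F|\le\exp(U_0-R^{\eta/2})$ on $[-ih,ih]$.

On a disc $|t|\le R^{-C}$ with $C$ large, every $k_\kappa g_j$ varies by $O(1)$, and so $|F|\lesssim e^{U_0}$. The two-constants theorem and Cauchy's estimates now give a disc $D_3$ of radius $R^{-O(1)}$ in the coordinate $z$, contained in this one, on which
\begin{equation}\label{eq:jet}
|d^lF/dz^l|\le\exp(U_0-R^{\eta/3}),\qquad0\le l<Bqd .
\end{equation}

\medskip\noindent\emph{Step 6: The Wronskian.}
Form a vector $Y(z)$, of dimension $N\le Bqd$, as follows. Each low term of $F$ contributes the entry $e^{kg_j}$. Each other group of $F$ contributes the entries $y_\kappa^{(l)}(g_j)$, $l<d\#\kappa$. Let $\mathbf k$ be the vector of frequencies of these other groups. Since $y_\kappa$ is annihilated by $\prod_{k\in\kappa}(d/dw-k)^d$, we have
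\begin{equation}\label{eq:lin}
(F,F',\dots,F^{(N-1)})^{\mathsf T}=\mathsf A(\mathbf k,z)\,Y(z),
\end{equation}
where the entries of $\mathsf A$ are polynomials in $\mathbf k$ with coefficients in $\m K$. Write
\[
\det\mathsf A=\sum_{a=1}^m\pi_a(\mathbf k)Q_a(z),
\]
with complex polynomials $\pi_a$ and linearly independent $Q_a\in\m K$. The polynomial matrix $\mathsf A$ depends only on the choice of low terms and on the indices and sizes of the other groups, so there are finitely many possibilities. For each of them, we include in $\m Q$ the nonzero coefficients of the entries of $\mathsf A$, the Wronskian of the $Q_a$, and the nonzero entries of that Wronskian.

Consider the closed semialgebraic set of real $(\mathbf k,R)$ such that $R\ge1$, all frequencies have modulus at least $K_0$, and frequencies in different groups of the same index differ by at least $1/R$. Frequencies within a group may coincide. On this set $\det\mathsf A(\mathbf k,\cdot)\not\equiv0$. To see this, take the low terms of $F$ together with bases of the kernels of the above differential operators, composed with the respective $g_j$. These $N$ functions are linearly independent by Lemma \ref{lem:freq} and Step 1, and $\det\mathsf A$ is a factor of their Wronskian.

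A continuous semialgebraic function on a closed semialgebraic set grows at most polynomially \cite[Prop.~2.6.2]{BCR}. Applied to $(\sum_a|\pi_a|^2)^{-1}$, this gives $\max_a|\pi_a(\mathbf k)|\ge R^{-O(1)}$ for our frequencies. Inverting the Wronskian matrix of the $Q_a$ with Lemma \ref{lem:good}(a), we find that some $z$-derivative of $\det\mathsf A$ of order less than $m$ has modulus at least $\exp(-O(T^{5/4}))$ at the center of $D_3$. By Cauchy's estimates, so does $\det\mathsf A$ at some point of $D_3$. At this point, \eqref{eq:jet}, \eqref{eq:lin}, and Cramer's rule give
\[
|Y|\le\exp\big(U_0-R^{\eta/3}+O(T^{5/4})\big).
\]
However, the entries belonging to $\kappa_0$ give $|Y|\ge R^{-O(1)}e^{U_0}$. This follows from $c_{\kappa_0}\le R^{O(1)}$ if $\kappa_0$ is low, and from \eqref{eq:size} otherwise. We have reached a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:borel}}

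Suppose that the sum is rational, and pass to an isolated singularity of the $g_j$. If $g_j$ is bounded near $\infty$, then $G_j\circ g_j$ is meromorphic there. So the sum over the unbounded $g_j$, of which there is at least one, is meromorphic at $\infty$. If some of the corresponding $G_j$ have poles, we apply Proposition \ref{prop:pole} to those indices and find that the poles of this sum accumulate at $\infty$. If none has a pole, Proposition \ref{prop:ent} gives an essential singularity at $\infty$. Both are impossible. \qed

\section*{Appendix: proofs of auxiliary results}
\setcounter{subsection}{0}

\subsection{Proof of Lemma \ref{lem:good}}

Put $x=\log r$ and $\theta=T^{-1/5}$. We exclude a set of $x$ of finite measure, depending only on the $g_j$. First exclude, for every large integer $m$, the $x$ within $4\cdot2^{-m/5}$ of the point where $T=2^{m+1}$. For the other large $x$, we have $\log R(re^{4\theta})\le2T$.

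\emph{Part (b).} Let $g=g_j$ be unbounded, and put $M=M_j$. We show that
\begin{equation}\label{eq:wv}
zg'(z)-\nu g(z)=o(\nu M)\qquad\text{for }r_0\le|z|\le r .
\end{equation}
By the maximum principle, it suffices to consider $|z|=r$. If $g$ has a pole at $\infty$, take its order for $\nu$. Otherwise the convex function $\mu(x)=\log M$ has unbounded right derivative. Put $x_m=\inf\{x:\mu'(x)\ge m^2\}$, and exclude the intervals $|x-x_m|\le(m-1)^{-3/2}$. For a remaining $x\in(x_m,x_{m+1})$, put $\nu=m^2$. Then $|\mu'-\nu|\le3m$ within distance $m^{-3/2}$ of $x$. It follows that $|g(ze^\zeta)e^{-\nu\zeta}|\le2M$ for $|\zeta|\le m^{-3/2}$, and Cauchy's estimate at $\zeta=0$ gives $|zg'-\nu g|\le2m^{3/2}M$. This proves \eqref{eq:wv}. Convexity gives $\nu\le\mu'(x)\le2T/(4\theta)\le T^2$. The last assertion of (b) follows from these bounds and (a).

\emph{Part (a).} By treating numerators and denominators separately, it suffices to consider a nonzero polynomial $Q$ in the $g_j$ and their derivatives, and to prove (a) with the bound $o(T^{5/4})$. Dividing out a Weierstrass product and splitting a Laurent series, write $Q=z^m\psi Q_0$. Here $\psi$ is holomorphic and nonzero at $\infty$, and $Q_0$ is entire with $Q_0(0)=1$. Cauchy's estimates give $\log|Q_0|\le O(T)$ on $|z|=re^{2\theta}$. By Jensen's formula, $Q_0$ has $O(T/\theta)$ zeros in $|z|\le re^\theta$, and the mean of $\big|\log|Q_0|\big|$ on $|z|=re^\theta$ is $O(T)$.

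Call $z_0$ good if $\varepsilon r/2\le|z_0|\le r$ and $z_0$ has distance at least $rT^{-6}$ from these zeros, for each $Q$ under consideration. The Poisson--Jensen formula gives
\[
\big|\log|Q|\big|=O(T\theta^{-1}\log T)=o(T^{5/4})\qquad\text{on }D(z_0,rT^{-6}/2).
\]
As $\log|Q|$ is harmonic there, $Q'/Q=O(T^8/r)$ on the good disc. This proves (a).

\emph{Part (c).} Choose $z_*$ with $|z_*|=r$ and $|g(z_*)|=M$, and put $u(\zeta)=g(z_*e^{\zeta/\nu})/g(z_*)$. By \eqref{eq:wv}, $u'-u=o(1)$ on compact subsets of $\Re\zeta\le0$, so $u\to e^\zeta$ uniformly on them. By Rouch\'e's theorem, every $a$ with $\varepsilon M\le|a|\le M/2$ is attained by $g$ in $\varepsilon r/2\le|z|\le r$. The points of this annulus that are not good lie in at most $T^2$ discs of radius $rT^{-6}$. By \eqref{eq:wv}, $g$ maps the part of each such disc within the annulus to a set of diameter $O(MT^{-4})$. \qed

\subsection{Proofs of auxiliary results in Section \ref{sec:pole}}

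\begin{proof}[Proof of Lemma \ref{lem:label}]
An \emph{annulus} is a set $\{\alpha\le|z-x|<\beta\}$ with $\alpha\ge0$, and its \emph{enlargement} is $\{\alpha/4\le|z-x|<4\beta\}$. Open discs have VC dimension three, so annuli cut out at most $(N+1)^6$ subsets of $S$. Call such a subset \emph{light} if it has at most $K$ points. The labels are the pairs $(p,q)$ such that $p$ consists of distinct points of one light set and $q$ of points of one light set. Their number is as stated.

Choosing $\lceil7N\log(N+1)/K\rceil$ points at random shows that some $Z_0\subset S$ of at most this size meets every annulus containing more than $K$ points of $S$. Given $W$, put $Z=Z_0\cup W^{-1}(Z_0)$ and $A=(S\cap W^{-1}(S))\setminus Z$.

\emph{Claim: $A$ is covered by $O(\#Z)$ annuli with centers in $A\cup Z$ whose enlargements avoid $Z$.}

Granting this, one of these annuli contains $s$ points of $A$ if $C$ is large enough. It avoids $Z_0$, so it cuts out a light set. The images of these points lie in $\{\alpha/2\le|z-W(x)|<2\beta\}$. This annulus also avoids $Z_0$, because its preimage lies in the enlargement. We have found a label.

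To prove the claim, we use nested nets, as in \cite{HM}. Let $Z^i=Z$ for very negative $i$, and let $Z^i$ be a maximal subset of $Z^{i-1}$ with mutual distances exceeding $2^i$. Every point of $Z$ is within $2^{i+1}$ of $Z^i$. For $x\in Z^i$, call $(x,i)$ \emph{crowded} if another point of $Z^i$ lies within $2^{i+9}$ of $x$. One of these two points is absent from $Z^{i+9}$, and we charge the pair to it. A point is charged at no more than nine levels, and $O(1)$ times at each. So there are $O(\#Z)$ crowded pairs.

For $z\in A$, choose $i$ with $2^{i+4}\le\operatorname{dist}(z,Z)<2^{i+5}$, and assign $z$ to a pair $(x,i)$ with $x\in Z^i$ and $2^{i+4}\le|z-x|<2^{i+6}$. The points assigned to a crowded pair are covered by $O(1)$ discs of radius $2^i$ centered at some of them, and the enlargements of these discs avoid $Z$. If $(x,i)$ is not crowded, then $\{2^{i+2}\le|z-x|<2^{i+8}\}$ avoids $Z$. Hence a single annulus about $x$ serves for a whole run of consecutive levels at which $x$ is not crowded. The number of maximal runs is at most $\#Z$ plus the number of crowded pairs.
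\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:remez}]
For $m=1$, choose $d+1$ points of $A$ with gaps at least $c'L/d$, where $c'>0$ depends only on $c$. Lagrange interpolation gives the assertion with the factor
\[
\sum_{l=0}^d\frac{(2L)^d}{(c'L/d)^d\,l!\,(d-l)!}\le(4e/c')^d .
\]
For $m>1$, at least a proportion $c/2$ of the grid lines in the last direction meet $A$ in a proportion at least $c/2$. Apply the one-variable case on these lines, and then use induction in the other variables.
\end{proof}

\subsection{Proof of Lemma \ref{lem:filter}}

The integral equals $I(\theta+A)-I(\theta-A)$, where
\[
I(\alpha)=\frac1{2\pi i}\,\mathrm{p.v.}\!\int_{-h}^he^{i\alpha u-\Theta u^2}v(u)\,\frac{du}u .
\]
For $|\alpha|\ge\Theta$, move the path to the half of the circle $|u|=h$ on which $\alpha\Im u\ge0$. There the real part of the exponent is at most $-\Theta(|\Im u|+h^2-2|\Im u|^2)\le-\Theta h^2$. Hence
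\[
\big|I(\alpha)-\tfrac12\operatorname{sgn}(\alpha)v(0)\big|\le\tfrac12e^{-\Theta h^2}\max|v|,
\]
and the lemma follows. \qed

\end{document}
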